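\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bzz}{{\tilde{\mathbf z}}}
\newcommand{\hole}{{\square}}
\newcommand{\Psilly}{P_{\rm silly}}
\newcommand{\Qsilly}{Q_{\rm silly}}
\newcommand{\Ptight}{P^{\rm tight}}
\newcommand{\thetasilly}{\theta_{\rm silly}}
\newcommand{\Phisilly}{\Phi_{\rm silly}}
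\DeclareMathOperator{\Lne}{Lne}
\DeclareMathOperator{\Lcr}{Lcr}
\DeclareMathOperator{\Rne}{Rne}
\DeclareMathOperator{\Rcr}{Rcr}
\DeclareMathOperator{\LRne}{LRne}
\DeclareMathOperator{\LRcr}{LRcr}
\DeclareMathOperator{\Radj}{Radj}
\DeclareMathOperator{\Nal}{Nal}
\DeclareMathOperator{\lne}{lne}
\DeclareMathOperator{\lcr}{lcr}
\DeclareMathOperator{\rne}{rne}
\DeclareMathOperator{\rcr}{rcr}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Rmin}{Rmin}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\Ascsilly}{\Asc_{\rm silly}}
\newcommand{\Ascshort}{\Asc^{\rm short}}
\newcommand{\Ascbottom}{\Asc_{\rm bottom}}

\begin{document}

\title[Adjacencies in matchings and Stirling permutations]
{Left and right adjacencies in matchings and patterns in Stirling permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
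We give two explicit bijections from the matchings of $[2n]$ to the Stirling
permutations of size $n$ under which the positions of left nestings, left
crossings, right nestings and right crossings all become positions of patterns.
Matchings without left nestings are sent to ordinary permutations, and this
proves both conjectures of Eriksen and Sj\"ostrand on left crossings.

The number of matchings for which all four sets of positions are prescribed is
shown to be a determinant of binomial coefficients.

We also extend the main theorem of Eriksen and Sj\"ostrand, with its
noncommutative generating functions, from matchings without left nestings to
all matchings.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Draw a matching of $[2n]=\{1,\dotsc,2n\}$ as $n$ arcs above a line. Two arcs
whose left ends are neighbours must either nest or cross, and they are then
called a left nesting or a left crossing. Neighbouring right ends give right
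nestings and right crossings in the same way. The matching below has two pairs
of each of the four kinds.

\begin{center}
\begin{tikzpicture}[line width=0.7pt, scale=0.5]
  \draw (0.4,0) -- (12.6,0);
  \foreach \x in {1,...,12} \draw[fill=black] (\x,0) circle (2.5pt);
  \foreach \x/\a in {1/2,2/1,3/4,6/5,7/6,8/3}
    \draw (\x,-1) node[anchor=base]{\scriptsize $\a$};
  \foreach \x/\a in {4/1,5/2,9/3,10/4,11/5,12/6}
    \draw (\x,-1) node[anchor=base]{\scriptsize $\a'$};
  \foreach \c/\r in {4/1,5/2,9/0.5,10/3.5,11/2.5,12/2.5}
    \draw (\c,0) arc (0:180:\r cm);
\end{tikzpicture}
\end{center}

Matchings with neither left nor right nestings were introduced by
Stoimenow~\cite{Sto} and enumerated by Zagier~\cite{Zag}. They are counted by
the Fishburn numbers, and Bousquet-M\'elou et al.~\cite{BCDK} put them in
bijection with the permutations avoiding a certain bivincular pattern. Claesson
and Linusson~\cite{CL} found that there are $n!$ matchings if only left
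nestings are forbidden, and conjectured that right nestings are then
distributed like the occurrences of that pattern.

Eriksen and Sj\"ostrand~\cite{ES} proved much more. Their main theorem
\cite[Theorem~7.6]{ES} says that, on matchings without left nestings, the
\emph{positions} of the right nestings and right crossings are jointly
distributed like the positions of certain patterns in permutations, and it
gives noncommutative generating functions for these distributions. They could
also match the positions of left crossings with ascent bottoms, but only after
giving up the right adjacencies other than the double crossings
\cite[Theorem~9.4]{ES}. That both things can be done at once is the content of
their Conjectures~9.2 and~9.3, which to our knowledge have remained open. They
went on to ask for a bijection, for patterns, and for generating functions when
left nestings are allowed, and suggested ternary trees as the target.

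For unrestricted matchings, the closest results we know concern numbers rather
than positions. Levande~\cite{Lev} showed that left nestings follow the
second-order Eulerian distribution. Recently Ma, Kitaev, Yeh and
Yeh~\cite{MKYY} related the joint distribution of the numbers of left nestings
and left crossings to the trivariate second-order Eulerian polynomials. Their
neighbour polynomials do not separate right nestings from right crossings.

In this paper we prove the two conjectures and answer the questions about left
nestings. The obstacle described in~\cite{ES} is that when a matching and a
permutation are grown by insertion, a later arc or entry may destroy an
adjacency or a pattern, and it need not do so in both objects. We avoid this by
reserving room in advance: each new arc or entry comes with holes beside it,
and later ones may go only into holes. For permutations this is the classical
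encoding of Fran\c{c}on and Viennot~\cite{FV}, which has been extended to
Stirling permutations by Kuba and Varvak~\cite{KV} and by P\'etr\'eolle, Sokal
and Zhu~\cite{PSZ}. Our observation is that the same codes describe matchings,
in such a way that every left and right adjacency can be read off.

The outcome is a pair of bijections, using no sieve, between all matchings and
all Stirling permutations (Theorem~\ref{th:bij}), and a determinant for the
number of matchings with the four kinds of adjacencies in prescribed positions
(Theorem~\ref{th:det}). By a second argument, which combines the fillings
of~\cite{ES} with the bars of Gessel and Stanley~\cite{GS}, we obtain
noncommutative generating functions with a new variable $q$ for left nestings
(Theorem~\ref{th:gf}). The main theorem of~\cite{ES} is the case $q=0$. As a
sample, summing over all matchings of all sizes $n\ge0$,
\begin{multline}\label{eq:sample}
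\sum_{M} q^{\lne(M)}x^{\rne(M)}t^{n}\\
=(1-q)\sum_{m=0}^\infty\prod_{k=1}^m
\Bigl(q+\frac{1-q}{1-x}\bigl[1-\bigl(1-(1-q)(1-x)t\bigr)^k\bigr]\Bigr),
\end{multline}
where $\lne$ and $\rne$ count left and right nestings. At $q=x=0$ this is
Zagier's formula.

Sections~\ref{sc:matchings} and~\ref{sc:stirling} define the statistics.
Section~\ref{sc:histories} contains the bijections and the proof of the
conjectures, and Section~\ref{sc:det} the determinant. Fillings enter in
Section~\ref{sc:fillings} and lead to the generating functions of
Sections~\ref{sc:gf} and~\ref{sc:abel}. In Section~\ref{sc:open} we show that
one natural further refinement is false, and list some problems that remain.

\section{Matchings as words}\label{sc:matchings}
\noindent
All our objects of size $n$ will be words in which each of the letters
$1,\dotsc,n,1',\dotsc,n'$ occurs once. Both $i$ and $i'$ have \emph{value} $i$,
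and ``larger'' and ``smaller'' refer to values. A \emph{factor} of a word is a
sequence of consecutive symbols. We write $[i,j]=\{i,i+1,\dotsc,j\}$ and
$S+1=\{i+1\colon i\in S\}$.

Given a matching of $[2n]$, label its closers (right ends) $1',\dotsc,n'$ from
left to right, and give the opener (left end) joined to $i'$ the label $i$. We
identify the matching with the resulting word, as in~\cite{MKYY}. Thus the set
$\calM_n$ of matchings consists of the words in which the primed letters
increase and each $i$ is to the left of $i'$. For $M\in\calM_n$, let
\begin{align*}
\Lne(M)&=\{i\colon i\text{ is immediately preceded by a larger opener}\},\\
\Lcr(M)&=\{i\colon i\text{ is immediately followed by a larger opener}\},\\
\Radj(M)&=\{i\colon (i-1)'\,i'\text{ is a factor}\},\\
\Rne(M)&=\{i\in\Radj(M)\colon i\text{ is to the left of }i-1\},\\
\Rcr(M)&=\{i\in\Radj(M)\colon i\text{ is to the right of }i-1\},\\
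\LRne(M)&=\{i\in\Radj(M)\colon i\,(i-1)\text{ is a factor}\},\\
\LRcr(M)&=\{i\in\Radj(M)\colon (i-1)\,i\text{ is a factor}\},\\
\Min(M)&=\{i\colon i\text{ is to the left of }1'\}.
\end{align*}
The first seven sets record left nestings, left crossings, right adjacencies,
right nestings, right crossings, \emph{double nestings} and \emph{double
crossings}. Put $\Rne^0=\Rne\setminus\LRne$, $\Rcr^0=\Rcr\setminus\LRcr$ and
$\Lcr^0=\Lcr\setminus(\LRcr-1)$. Lower-case names denote cardinalities, and
$\calN_n=\{M\in\calM_n\colon\Lne(M)=\emptyset\}$.

Note that we index a left adjacency by the smaller of its two labels, so a left
nesting is indexed by its inner arc. On $\calN_n$ our conventions agree
with~\cite{ES}.

\begin{example}\label{ex:M}
The matching in the introduction is
$M=2\,1\,4\,1'\,2'\,5\,6\,3\,3'\,4'\,5'\,6'$. It has $\Lne(M)=\{1,3\}$,
$\Lcr(M)=\{1,5\}$, $\Rne(M)=\{2,4\}$, $\Rcr(M)=\{5,6\}$, $\LRne(M)=\{2\}$ and
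$\LRcr(M)=\{6\}$.
\end{example}

\section{Stirling permutations and patterns}\label{sc:stirling}
\noindent
A \emph{Stirling permutation}~\cite{GS} of size $n$ is an arrangement of
$1,1,2,2,\dotsc,n,n$ in which everything between the two copies of $i$ is
larger than $i$. We write $i'$ for the \emph{first} copy and $i$ for the
second. The set $\calQ_n$ of these words has $(2n-1)!!$ elements, since the
factor $n'\,n$ can be inserted in $2n-1$ ways. Hence $\#\calQ_n=\#\calM_n$.

Cutting a Stirling permutation at its two smallest letters, and repeating this
in the three parts, turns it into an increasing ternary tree. This bijection is
due to Gessel; see~\cite{JKP}. We regard the set $\calS_n$ of ordinary
permutations as a subset of $\calQ_n$ by replacing each entry $i$ with $i'\,i$.

For $\sigma\in\calQ_n$, let
\begin{align*}
\Split(\sigma)&=\{i\colon i'\,i\text{ is not a factor}\},\\
\Ascbottom(\sigma)&=\{i\colon i\text{ is immediately followed by a larger letter}\},\\
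\Asc(\sigma)&=\{i\colon i'\text{ is immediately preceded by a smaller letter}\},\\
P(\sigma)&=\{i\in\Asc(\sigma)\colon i\text{ is to the left of }i-1\},\\
\Ptight(\sigma)&=\{i\colon (i-1)'\,i'\text{ and }i\,(i-1)\text{ are factors}\},\\
\Ascshort(\sigma)&=\{i\colon (i-1)\,i'\,i\text{ is a factor}\},\\
Q(\sigma)&=\Asc(\sigma)\setminus\bigl(P(\sigma)\cup\Ascshort(\sigma)\bigr).
\end{align*}
So $\Asc$ is the disjoint union of $P$, $Q$ and $\Ascshort$, and
$\Ptight\subseteq P$. The silly ascents of~\cite{ES} extend as follows:
\begin{align*}
\Ascsilly(\sigma)&=\{i<n\colon i'\text{ is not immediately preceded by a larger letter}\},\\
\Psilly(\sigma)&=\{i\in\Ascsilly(\sigma)\colon i+1\text{ is to the left of }i\},\\
\Qsilly(\sigma)&=\{i\in\Ascsilly(\sigma)\colon i+1\text{ is to the right of }i\}.
\end{align*}

Finally, a symbol is \emph{hidden} by $j'$ if it stands to the left of $j'$ and
every letter from that symbol (inclusive) to $j'$ (exclusive) is larger than
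$j$. Let $\Rmin(\sigma)$ be the set of $i$ such that the letter $i$ is not
hidden by any $j'$. In the ternary tree, these are the vertices that lie in no
left subtree.

The ordinary permutations are those with $\Split(\sigma)=\emptyset$. For them,
$\Ptight$ is empty, $\Rmin$ is the set of right-to-left minima, and the other
sets are exactly those of the same names in~\cite{ES}.

\begin{example}\label{ex:sigma}
Let
\[
\sigma=1'\,2'\,2\,1\,4'\,4\,3'\,5'\,5\,6'\,6\,3,\qquad
\tau=1'\,4'\,4\,2'\,2\,1\,3'\,5'\,5\,6'\,6\,3.
\]
Both have $\Split=\{1,3\}$ and $\Ascbottom=\{1,5\}$. Further,
$P(\sigma)=\{2,4\}$, $Q(\sigma)=\{5\}$, $\Ptight(\sigma)=\{2\}$ and
$\Ascshort(\sigma)=\{6\}$, while $\Psilly(\tau)=\{1,3\}$ and
$\Qsilly(\tau)=\{4,5\}$.
\end{example}

\section{Histories}\label{sc:histories}
\noindent
Let $A,B\subseteq[n-1]$ and $R\subseteq[2,n]$. We write $a_i$, $b_i$ and $e_i$
for the indicators of $i\in A$, $i\in B$ and $i\in[n]\setminus R$. In
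particular $e_1=1$ and $a_n=b_n=e_{n+1}=0$. Define \emph{heights} by
\begin{equation}\label{eq:heights}
h_1=1,\qquad h_{i+1}=h_i-1+a_i+b_i+e_{i+1}\quad(1\le i\le n).
\end{equation}

\begin{defi}
A \emph{history} of size $n$ is a quadruple $H=(A,B,R,c)$ such that $h_{n+1}=0$
and $c=(c_1,\dotsc,c_n)$ is an integer sequence with $1\le c_i\le h_i$. The set
of histories of size $n$ is denoted by $\calH_n$.
\end{defi}

\subsection{Three ways to read a history}
\noindent
Each of the following procedures builds a word in steps $i=1,\dotsc,n$, using
an auxiliary symbol $\hole$ called a \emph{hole}. Here $\hole^1=\hole$, and
$\hole^0$ is the empty word.
\begin{itemize}
\item
To get $\mu(H)$, begin with the empty word. In step $i$, put $\hole^{e_i}\,i'$
at the right end, and then replace the $c_i$th hole from the left by
$\hole^{a_i}\,i\,\hole^{b_i}$.
\item
To get $\theta(H)$, begin with the empty word. In step $i$, put $\hole^{e_i}$
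at the left end, and then replace the $c_i$th hole by
$i'\,\hole^{a_i}\,i\,\hole^{b_i}$. If the word now begins with a hole, move
that hole to the place immediately before $i'$.
\item
To get $\thetasilly(H)$, begin with one hole. In step $i$, replace the $c_i$th
hole by $\hole^{e_{i+1}}\,i'\,\hole^{a_i}\,i\,\hole^{b_i}$.
\end{itemize}
In all three, there are $h_i$ holes to choose from in step $i$, and $h_{n+1}$
holes remain at the end. So a quadruple is a history precisely when any one of
the procedures can be carried out and leaves no hole. The map $\thetasilly$ is
the generalized Fran\c{c}on--Viennot correspondence of~\cite{KV,PSZ}, and for
$A=\emptyset$ the map $\theta$ is a form of the restricted
Fran\c{c}on--Viennot correspondence.

\begin{example}\label{ex:H}
Take $A=\{1,3\}$, $B=\{1,5\}$, $R=\{2,4,5,6\}$ and $c=(1,1,2,1,1,1)$. The
heights $h_1,\dotsc,h_6$ are $1,2,2,2,1,1$, and the first five steps give
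\[
\begin{array}{c|l|l|l}
i&\mu&\theta&\thetasilly\\ \hline
1&\hole1\hole1'&1'\hole1\hole&1'\hole1\hole\\
2&21\hole1'2'&1'2'21\hole&1'\hole2'21\hole\\
3&21\hole1'2'\hole33'&1'2'21\hole3'\hole3&1'\hole2'213'\hole3\\
4&2141'2'\hole33'4'&1'2'214'43'\hole3&1'4'42'213'\hole3\\
5&2141'2'5\hole33'4'5'&1'2'214'43'5'5\hole3&1'4'42'213'5'5\hole3
\end{array}
\]
The last step produces $M$, $\sigma$ and $\tau$ of Examples~\ref{ex:M}
and~\ref{ex:sigma}.
\end{example}

\begin{lemma}\label{lm:bij}
The maps $\mu\colon\calH_n\to\calM_n$ and
$\theta,\thetasilly\colon\calH_n\to\calQ_n$ are bijections. If $M=\mu(H)$,
$\sigma=\theta(H)$ and $\tau=\thetasilly(H)$, then
\begin{equation}\label{eq:ABR}
\begin{aligned}
A&=\Lne(M)=\Split(\sigma)=\Split(\tau),\\
B&=\Lcr(M)=\Ascbottom(\sigma)=\Ascbottom(\tau),\\
R&=\Radj(M)=\Asc(\sigma)=\Ascsilly(\tau)+1.
\end{aligned}
\end{equation}
Moreover, in each procedure two letters of value at most $i$ are adjacent in
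the final word if and only if they are adjacent after step $i$.
\end{lemma}

\begin{proof}
The word $\mu(H)$ is a matching, since closers are appended in increasing order
and $i$ is placed to the left of $i'$. The other two words are Stirling
permutations, since only later letters can come between $i'$ and $i$.

We now start from a word, define $A$, $B$ and $R$ by~\eqref{eq:ABR}, and find
$c$ such that the procedure produces this word.

Let $\tau\in\calQ_n$, and let $\tau_i$ arise from $\tau$ by replacing each
maximal factor of letters larger than $i$ by a hole. Thus $\tau_0=\hole$ and
$\tau_n=\tau$. The letters $i'$ and $i$ lie in the same maximal factor of
letters larger than $i-1$, say the $c_i$th one. Write this factor as
\begin{equation}\label{eq:factor}
u\,i'\,v\,i\,w.
\end{equation}
The words $u$, $v$ and $w$ are nonempty exactly when $e_{i+1}=1$, $a_i=1$ and
$b_i=1$, respectively. So step $i$ of $\thetasilly$ turns $\tau_{i-1}$ into
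$\tau_i$.

For $\sigma\in\calQ_n$, define $\sigma_i$ in the same way, but delete the first
symbol if it is a hole. Now $\sigma_0$ is empty and $\sigma_n=\sigma$. There
are three cases for the factor~\eqref{eq:factor}.
\begin{itemize}
\item
It is a prefix of $\sigma$. Then $i\notin\Asc(\sigma)$ and
$\sigma_i=i'\,\hole^{a_i}\,i\,\hole^{b_i}\,\sigma_{i-1}$. This is step $i$ with
$e_i=1$ and $c_i=1$.
\item
It corresponds to the $k$th hole of $\sigma_{i-1}$ and $u$ is nonempty. Then
$i\notin\Asc(\sigma)$, and the hole becomes
$\hole\,i'\,\hole^{a_i}\,i\,\hole^{b_i}$. This is step $i$ with $e_i=1$ and
$c_i=k+1$.
\item
It corresponds to the $k$th hole of $\sigma_{i-1}$ and $u$ is empty. Then
$i\in\Asc(\sigma)$, and the hole becomes $i'\,\hole^{a_i}\,i\,\hole^{b_i}$.
This is step $i$ with $e_i=0$ and $c_i=k$.
\end{itemize}

For $M\in\calM_n$, let $M_0$ be empty, and let $M_i$ be the prefix of $M$
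ending in $i'$, with each maximal factor of openers larger than $i$ replaced by
a hole. The openers between $(i-1)'$ and $i'$ (before $1'$, if $i=1$) are all
larger than $i-1$, and there are some exactly when $e_i=1$. Hence the holes of
$M_{i-1}\,\hole^{e_i}\,i'$ stand for the maximal factors of openers larger than
$i-1$ to the left of $i'$. One of these, say the $c_i$th, has the form
$v\,i\,w$. Here $v$ is nonempty exactly when $i\in\Lne(M)$, and $w$ exactly
when $i\in\Lcr(M)$. So step $i$ of $\mu$ turns $M_{i-1}$ into $M_i$, and
$M_n=M$.

Thus all three maps are onto. In any run of $\thetasilly$, no two holes are
ever adjacent, and each hole present after step $i$ ends up as a nonempty word
of letters larger than $i$. The word after step $i$ is therefore $\tau_i$,
where $\tau$ is the final word. As $\tau_0,\dotsc,\tau_n$ determine the
history, $\thetasilly$ is injective. Hence $\#\calH_n=(2n-1)!!$, and the
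surjections $\mu$ and $\theta$ are bijections as well.

It follows that the histories constructed above are the only preimages. This
proves~\eqref{eq:ABR}, and the last assertion is clear from the definitions of
$M_i$, $\sigma_i$ and $\tau_i$.
\end{proof}

\subsection{Reading off the right adjacencies}
\noindent
For $i\in R$, put
\[
\delta_i=c_i-c_{i-1}-a_{i-1}.
\]

\begin{lemma}\label{lm:delta}
Let $M$, $\sigma$ and $\tau$ be as in Lemma~\ref{lm:bij}, and let $i\in R$.
\begin{enumerate}
\item[(a)]
In each of the three words, $i$ is to the left of $i-1$ if and only if
$\delta_i<0$.
\item[(b)]
Each of $i\in\LRcr(M)$ and $i\in\Ascshort(\sigma)$ is equivalent to
$(b_{i-1},\delta_i,a_i)=(1,0,0)$.
\item[(c)]
Each of $i\in\LRne(M)$ and $i\in\Ptight(\sigma)$ is equivalent to
$(a_{i-1},\delta_i,b_i)=(1,-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After step $i-1$ there are exactly $c_{i-1}-1+a_{i-1}$ holes to the left of the
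letter $i-1$. For $\theta$ this uses that a moved hole stays to the left of
$i-1$, and for $\thetasilly$ that $e_i=0$. Since $e_i=0$, no hole is added or
moved in step $i$ apart from the replacement itself. So $i$ lands to the left
of $i-1$ if and only if $c_i\le c_{i-1}-1+a_{i-1}$. Letters never change their
order, and (a) follows.

By Lemma~\ref{lm:bij}, the factors in (b) and (c) may be looked for right after
step $i$. To create $(i-1)\,i$ in $M$, or $(i-1)\,i'\,i$ in $\sigma$, it is
necessary and sufficient that a hole follows $i-1$, that this hole is chosen,
and that no hole is put before $i$. These are the three conditions in (b). In
the same way, the conditions in (c) say that $i\,(i-1)$ is created, in either
word. When they hold, the hole chosen by $\theta$ is the one between $(i-1)'$
and $i-1$, so $(i-1)'\,i'$ is a factor of $\sigma$ too.
\end{proof}

The two lemmas together give our first main result.

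\begin{theo}\label{th:bij}
The maps $\Phi=\theta\circ\mu^{-1}$ and $\Phisilly=\thetasilly\circ\mu^{-1}$
are bijections from $\calM_n$ to $\calQ_n$, and both take $\calN_n$ onto
$\calS_n$. If $\sigma=\Phi(M)$, then
\begin{align*}
\Lne(M)&=\Split(\sigma),&\Lcr(M)&=\Ascbottom(\sigma),\\
\Rne(M)&=P(\sigma),&\Rcr^0(M)&=Q(\sigma),\\
\LRne(M)&=\Ptight(\sigma),&\LRcr(M)&=\Ascshort(\sigma),
\intertext{and if $\tau=\Phisilly(M)$, then}
\Lne(M)&=\Split(\tau),&\Lcr(M)&=\Ascbottom(\tau),\\
\Rne(M)&=\Psilly(\tau)+1,&\Rcr(M)&=\Qsilly(\tau)+1.
\end{align*}
\end{theo}

The long ascent bottoms of an ordinary permutation form the set
$\Ascbottom^{\rm long}=\Ascbottom\setminus(\Ascshort-1)$, which corresponds to
$\Lcr^0$ under $\Phi$. Restricting the theorem to $\calN_n$ therefore proves
Conjectures~9.2 and~9.3 of~\cite{ES}, which read as follows.

\begin{coro}\label{co:conj}
For every $n\ge1$,
\begin{enumerate}
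\item[(a)]
the triple $(\Lcr,\Rne,\Rcr)$ on $\calN_n$ has the same distribution as
$(\Ascbottom,\Psilly+1,\Qsilly+1)$ on $\calS_n$, and
\item[(b)]
the quadruple $(\Lcr^0,\LRcr,\Rne,\Rcr^0)$ on $\calN_n$ has the same
distribution as $(\Ascbottom^{\rm long},\Ascshort,P,Q)$ on $\calS_n$.
\end{enumerate}
\end{coro}

In the ternary tree of $\Phisilly(M)$, the left nestings of $M$ are the
vertices with a middle child, and the left crossings are the vertices with a
right child. A vertex $i<n$ lacks a left child exactly when $i+1$ is a right
adjacency. That adjacency is a nesting exactly when $i+1$ comes before $i$ in
the traversal ``left subtree, middle subtree, root, right subtree''.

\section{Prescribed adjacencies}\label{sc:det}
\noindent
Histories are easy to count. Call $(A,B,R)$ \emph{admissible} if
$h_1,\dotsc,h_n$ are positive and $h_n=1$. By Lemma~\ref{lm:bij}, the number of
matchings with $(\Lne,\Lcr,\Radj)=(A,B,R)$ is $h_1h_2\dotsm h_n$ for an
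admissible triple, and zero otherwise. To separate right nestings from right
crossings, define for $1\le i\le j\le n$
\[
\beta(i,j)=
\begin{cases}
\dbinom{h_i+\#(B\cap[i,j-1])}{j-i+1}&\text{if }[i+1,j]\subseteq R,\\[2ex]
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lm:chain}
Let $(A,B,R)$ be admissible and $[i+1,j]\subseteq R$. There are $\beta(i,j)$
sequences $(c_i,\dotsc,c_j)$ with $1\le c_r\le h_r$ for $i\le r\le j$ and
$\delta_r\ge0$ for $i<r\le j$.
\end{lemma}

\begin{proof}
The conditions on $\delta$ say that $c_{r+1}\ge c_r+a_r$ for $i\le r<j$.
By~\eqref{eq:heights} we have $h_{r+1}-a_r=h_r-1+b_r\le h_r$ for these $r$, so
all the bounds $1\le c_r\le h_r$ follow from $c_i\ge1$ and $c_j\le h_j$.
Subtracting $a_i+\dotsb+a_{r-1}$ from $c_r$ leaves an arbitrary weakly
increasing sequence of $j-i+1$ positive integers that are at most
\[
h_j-(a_i+\dotsb+a_{j-1})=h_i+\#(B\cap[i,j-1])-(j-i).
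\]
There are $\beta(i,j)$ of these, also when this bound is not positive.
\end{proof}

\begin{theo}\label{th:det}
Let $(A,B,R)$ be admissible, and let $R$ be the disjoint union of $C$ and $D$.
Let $r_1<\dotsb<r_k$ be the elements of $[n]\setminus D$, and put
$r_{k+1}=n+1$. The number of $M\in\calM_n$ with
\[
\Lne(M)=A,\quad\Lcr(M)=B,\quad\Rne(M)=C,\quad\Rcr(M)=D
\]
is the determinant of the $k\times k$ matrix whose $(u,v)$ entry is
$\beta(r_u,r_{v+1}-1)$ for $u\le v$, is $1$ for $u=v+1$, and is $0$ for
$u>v+1$.
\end{theo}

\begin{proof}
We argue as for permutations with a given descent set \cite[Sec.~2.2]{Sta}. By
Lemma~\ref{lm:delta}, we must count the sequences $c$ for which $\delta_i\ge0$
holds at every $i\in D$ and at no $i\in C$. By inclusion-exclusion and
Lemma~\ref{lm:chain}, their number is
\[
\sum_{Y\subseteq C}(-1)^{\#Y}\prod_{[i,j]}\beta(i,j),
\]
where $[i,j]$ runs over the intervals obtained by cutting $[n]$ before each
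element outside $D\cup Y$. We may let $Y$ run over all subsets of
$\{r_2,\dotsc,r_k\}$, because the new terms vanish. The sum is then the
expansion of the stated determinant.
\end{proof}

For $C=\emptyset$ the sum has a single term. In particular, this gives a
refinement of the Fishburn numbers by products.

\begin{coro}
If $(\emptyset,B,R)$ is admissible, the number of matchings with no left or
right nestings and with $\Lcr=B$ and $\Rcr=R$ is $\prod\beta(i,j)$, taken over
the maximal intervals $[i,j]\subseteq[n]$ with $[i+1,j]\subseteq R$.
\end{coro}

\begin{example}
For the four sets in Example~\ref{ex:M} the determinant factors as
\[
\begin{vmatrix}\beta(1,1)&\beta(1,2)\\1&\beta(2,2)\end{vmatrix}\cdot
\begin{vmatrix}\beta(3,3)&\beta(3,6)\\1&\beta(4,6)\end{vmatrix}
=\begin{vmatrix}1&1\\1&2\end{vmatrix}\cdot
\begin{vmatrix}2&0\\1&1\end{vmatrix}=2.
\]
The second matching is $2\,1\,4\,3\,1'\,2'\,5\,6\,3'\,4'\,5'\,6'$.
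\end{example}

Two symmetries are also visible. Let $\Nal(M)$ be the set of $i$ such that $i'$
is immediately followed by an opener; these are the neighbour alignments of
Chen, Fan and Zhao~\cite{CFZ}. For cardinalities, part (a) below is a result
of~\cite{MKYY}.

\begin{prop}
\textup{(a)} The joint distribution of the three sets $\Lne$, $\Lcr$ and $\Nal$
on $\calM_n$ is symmetric.

\textup{(b)} There is an involution on $\calM_n$ that exchanges the set $\Lne$
with $\Lcr$, the set $\Rne$ with $\Rcr$, and the set $\LRne$ with $\LRcr$.
\end{prop}

\begin{proof}
We have $i\in\Nal(M)$ if and only if $e_{i+1}=1$, and~\eqref{eq:heights} is
symmetric in $a_i$, $b_i$ and $e_{i+1}$. This gives (a). For (b), exchange $A$
with $B$ and replace each $c_i$ by $h_i+1-c_i$. For $i\in R$ this turns
$\delta_i$ into $-1-\delta_i$, so Lemma~\ref{lm:delta} applies.
\end{proof}

\section{Fillings and pegs}\label{sc:fillings}
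\noindent
The main theorem of~\cite{ES} has two features that we have not yet extended:
its closed formulas, and the correspondence between $\min$ and $\rmin$. For
these we use fillings. We treat three cases in parallel, attaching four sets to
a word $w$ according to the following table.
\[
\begin{array}{l|c|cccc}
\text{case}&w\text{ in}&L(w)&R(w)&N(w)&K(w)\\ \hline
\text{matching}&\calM_n&\Lne&\Radj&\Rne&\Min\\
\text{plain}&\calQ_n&\Split&\Asc&P&\Rmin\\
\text{silly}&\calQ_n&\Split&\Ascsilly+1&\Psilly+1&\Rmin
\end{array}
\]
In every case, $N(w)$ consists of those $i\in R(w)$ that stand to the left of
$i-1$.

A word has $2n+1$ \emph{gaps}: one before each letter, and a final one. Given
$X\subseteq R(w)$, we declare the following gaps \emph{closed}:
\begin{itemize}
\item in the matching case, those before $i'$ for $i\in X$, and the final gap;
\item in the plain case, those before $i'$ for $i\in X$, and the first gap;
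\item in the silly case, those before $(i-1)'$ for $i\in X$, and the one before
$n'$.
\end{itemize}
Since $X\subseteq R(w)$, the gap that follows the letter $n$ is never closed.

\begin{defi}
A \emph{pegged word} consists of a word $w$, a set $X\subseteq R(w)$, and
finitely many identical \emph{pegs} placed in the gaps, as follows. The gap
before an unprimed letter $i$ may hold any number of pegs, but at least one if
$i\in L(w)$. Each of the other $n+1$ gaps holds no peg if it is closed, and at
least one if it is not.
\end{defi}

Pegs play the part of the bars in~\cite{GS}, and $X$ that of the marks
in~\cite{ES}. Of the $n+1$ gaps just mentioned, exactly $m=n-\#X$ are not
closed. So for fixed $w$ and $X$, summing over all placements of pegs gives
\begin{equation}\label{eq:pegs}
\sum q^{\#\text{pegs}}=\frac{q^{\#L(w)+m}}{(1-q)^{n+m}}.
\end{equation}

A \emph{filling} of size $n$ is a pair $(\lambda,\alpha)$ of integer sequences
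with $1\le\lambda_1\le\dotsb\le\lambda_n$ and $1\le\alpha_i\le\lambda_i$. These
are the column-strict fillings of~\cite{ES}, where the generating functions
involve only flat shapes, that is, $\lambda_1=1$ and
$\lambda_i-\lambda_{i-1}\le1$. We shall need all shapes. Let
$X(\lambda)=\{i\ge2\colon\lambda_{i-1}=\lambda_i\}$, and call a maximal
interval on which $\lambda$ is constant a \emph{block}.

From a filling we build a pegged word with $X=X(\lambda)$. Put $\lambda_0=0$
and $d_i=\lambda_i-\lambda_{i-1}$, begin with the empty word, and let step
$i=1,\dotsc,n$ consist of three stages.
\begin{enumerate}
\item
Add $d_i$ new pegs. They go to the right end in the matching case, to the left
end in the plain case, and immediately before $(i-1)'$ in the silly case. (For
$i=1$ the word is empty, so there is only one place.)
\item
Insert $i$ immediately before the $\alpha_i$th peg from the left.
\item
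In the matching case, put $i'$ at the right end. In the other cases, put $i'$
immediately after the nearest letter to the left of $i$, or at the very
beginning if there is none. In the plain case, then move all pegs in the first
gap to the place immediately before $i'$.
\end{enumerate}
Call the $\lambda_1$ pegs of step~1 \emph{original}, and let
$\Gamma_i\subseteq[\lambda_i]$ be the set of their ranks among all pegs,
counted from the left, in stage~(2) of step $i$. Note that $\Gamma_i$ does not
depend on $\alpha_i,\dotsc,\alpha_n$.

\begin{lemma}\label{lm:fill}
In each of the three cases, this construction is a bijection from fillings of
size $n$ to pegged words of size $n$. The pegged word has $\lambda_n$ pegs, and
\begin{align}
N(w)\cap X&=\{i\in X\colon\alpha_i<\alpha_{i-1}\},\label{eq:N}\\
K(w)&=\{i\colon\alpha_i\in\Gamma_i\}.\label{eq:K}
\end{align}
If $[f,l]$ is a block with $f<l$, then $\Gamma_{f+1}=\dotsb=\Gamma_l$, and this
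set has as many elements below $\alpha_f$ as $\Gamma_f$ has.
\end{lemma}

\begin{proof}
Bijectivity is immediate for $n=1$. For $n\ge2$ we show that step $n$ turns a
pegged word of size $n-1$ into one of size $n$, and that it can be undone in
exactly one way. Call the gap used in stage~(1) the \emph{entry gap}. It is the
one closed gap of the smaller word that is not due to an element of $X$.

The letter $n$ goes into a gap holding a peg. Hence the gaps closed by
$X\setminus\{n\}$ are left alone, and $X\setminus\{n\}\subseteq R(w)$. The gap
after $n$ holds a peg, which takes care of the only old letter that can have
acquired a new left neighbour. If $d_n=0$, then $n$ is not inserted in the
entry gap, so $n\in R(w)$ and the gap closed by $n\in X$ is empty. If $d_n>0$,
the gap that $n\in X$ would have closed holds a peg, unless we are in the plain
case and it is the first gap. Finally, stage~(3) leaves the remaining closed
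gap (the final gap, the first gap, or the gap before $n'$) empty. So we obtain
a pegged word.

Conversely, take a pegged word of size $n$. The gap after $n$ holds a peg,
because it is not closed, and because $j\in L(w)$ if it precedes an unprimed
letter $j$. The rank of the first peg after $n$ has to be $\alpha_n$. In the
plain case, move the pegs in the gap before $n'$ to the left end. Now delete
$n$ and $n'$, and then remove all pegs from the entry gap; their number has to
be $d_n$. If $n\in X$, there are none. If $n\notin X$, there is at least one:
it comes from the gap that $n\in X$ would have closed or, in the plain case
when $n'$ is the first letter, from the gap after $n$. What remains is a pegged
word of size $n-1$. Indeed, the entry gap is empty, the gap that contained $n$
holds a peg unless it is the entry gap, and no other gap has changed. Step $n$
with these $d_n$ and $\alpha_n$ restores the given pegged word.

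If $i\in X$, no peg is added in step $i$, and the letter $i-1$ still stands
immediately before the peg of rank $\alpha_{i-1}$. This proves~\eqref{eq:N}.

In the matching case the original pegs are those to the left of $1'$, which
gives~\eqref{eq:K}. In the other cases we claim that, at all times, the
original pegs are those that are not hidden. A peg added after step~1 is put,
and possibly moved, into a gap before a primed letter, so it is hidden.
Inserting $i$ and $i'$ does not affect which symbols are hidden by a smaller
$j'$. The letter $i'$ itself hides only the pegs in the gap before it, and none
of these is original. This proves the claim. Since the letter $i$ is hidden if
and only if the peg before which it was inserted is hidden, \eqref{eq:K}
follows.

Within a block $[f,l]$, pegs are added only at the start of step $f$. They are
reordered only at the end of that step, and only among those to the left of the
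letter $f$, which have ranks below $\alpha_f$. This proves the last assertion.
\end{proof}

\section{Generating functions}\label{sc:gf}
\noindent
Bold variables do not commute with each other, while $q$ and $s$ commute with
everything. We work with formal power series in $q$ and the bold variables over
$\mathbb Z[s]$, and all infinite sums converge with respect to total degree.
Products are taken from left to right with increasing index, and $\bu^{-1}$
means removing a left factor $\bu$. Following~\cite{ES}, for disjoint
$S_1,\dotsc,S_k\subseteq[n]$ we let $[\bx_1^{S_1}\dotsm\bx_k^{S_k};\bt]_n$ be
the product of $n$ factors with $\bx_j$ in the positions $S_j$ and $\bt$ in all
other positions.

In each of the three cases of Section~\ref{sc:fillings}, let
\[
F(\bx,\by,\bt,q,s)=\sum_{n=1}^\infty\sum_w q^{\#L(w)}s^{\#K(w)}
[\bx^{N(w)}\by^{R(w)\setminus N(w)};\bt]_n.
\]
Throughout, put $p=1-q$, $\bu=\bx-\by$ and $\bv=\by-\bt$, and for $1\le j\le k$
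let
\begin{align*}
E_{j,k}&=\bu^{-1}\bigl((1+ps\bu)^j(1+p\bu)^{k-j}-1\bigr),\\
G_{j,k}&=p\,\bt\,E_{j,k}\,(1-\bv E_{j,k})^{-1}.
\end{align*}

\begin{lemma}\label{lm:F}
In all three cases,
\[
F(\bx,\by,\bt,q,s)=\sum_{m=1}^\infty\ \sum_{1\le k_1<\dotsb<k_m}
q^{k_m-m}\,G_{k_1,k_1}G_{k_1,k_2}\dotsm G_{k_1,k_m}.
\]
\end{lemma}

\begin{proof}
We use the two sieves of~\cite[Sec.~7]{ES}. Writing $\bx=\bt+(\bu+\bv)$ and
$\by=\bt+\bv$, we have
\[
[\bx^{N(w)}\by^{R(w)\setminus N(w)};\bt]_n=
\sum_{X\subseteq R(w)}[(\bu+\bv)^{X\cap N(w)}\bv^{X\setminus N(w)};\bt]_n.
\]
Use~\eqref{eq:pegs} to replace $q^{\#L(w)}$ by a sum over placements of pegs.
By Lemma~\ref{lm:fill}, $F$ becomes a sum over all fillings. If $\lambda$ takes
the values $k_1<\dotsb<k_m$, the weight of a filling is $q^{k_m-m}$ times the
product over its blocks $[f,l]$, from left to right, of
\[
p\cdot p^{\,l-f+1}\,s^{\#\{i\in[f,l]\colon\alpha_i\in\Gamma_i\}}\,
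\bt\prod_{i=f+1}^l
\begin{cases}\bu+\bv&\text{if }\alpha_i<\alpha_{i-1},\\
\bv&\text{otherwise.}\end{cases}
\]

Fix $\lambda$, put $j=k_1$, and consider a block on which $\lambda$ equals $k$,
with the entries of $\alpha$ in earlier blocks fixed. Expand the product, and
cut the block before each position where $\bv$ is chosen. This divides
$\alpha_f,\dotsc,\alpha_l$ into strictly decreasing pieces, with no condition
between different pieces. So each piece is an arbitrary nonempty subset $S$ of
$[k]$, and for any $\Gamma\subseteq[k]$ with $j$ elements,
\[
\sum_{\emptyset\ne S\subseteq[k]}p^{\#S}s^{\#(S\cap\Gamma)}\bu^{\#S-1}=E_{j,k}.
\]
Taking $\Gamma=\Gamma_{f+1}$, each piece after the first contributes
$\bv E_{j,k}$, whatever the first piece is. In the first piece, $\alpha_f$ is
tested against $\Gamma_f$ and the other entries against $\Gamma_{f+1}$. But
those entries form an arbitrary subset of $[\alpha_f-1]$, in which $\Gamma_f$
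and $\Gamma_{f+1}$ have equally many elements. The sum is thus unchanged if we
use $\Gamma_f$ for the whole piece, and it equals $E_{j,k}$.

The block therefore contributes
$p\,\bt E_{j,k}\sum_{r\ge0}(\bv E_{j,k})^r=G_{j,k}$, independently of the
earlier blocks. Summing over the blocks from last to first completes the proof.
\end{proof}

To keep track of double nestings and double crossings as well, let
\[
\tilde F=\sum_{n=1}^\infty\sum_{M\in\calM_n}q^{\lne(M)}
[\bx^{\Rne^0(M)}\by^{\Rcr^0(M)}\bzz^{\LRne(M)}\bz^{\LRcr(M)};\bt]_n
\]
and
\[
W=\bigl(1-q(\bzz-\bx)\bigr)^{-1}+\bigl(1-(\bz-\by)\bigr)^{-1}-1.
\]

\begin{lemma}\label{lm:double}
We have $\tilde F=F(\bx W,\by W,\bt W,q,1)$.
\end{lemma}

\begin{proof}
Write $\bzz=\bx+(\bzz-\bx)$ and $\bz=\by+(\bz-\by)$ and expand. Then $\tilde F$
counts matchings with a chosen set $Y\subseteq\LRne\cup\LRcr$. Elements of $Y$
have weight $\bzz-\bx$ or $\bz-\by$, and all other right nestings and right
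crossings have weight $\bx$ and $\by$.

If both $i$ and $i+1$ are in $Y$, then the openers $i-1$ and $i+1$ are on
opposite sides of $i$, so $i$ and $i+1$ are of the same kind. A maximal
interval $[i+1,i+r]$ in $Y$ thus describes a bundle of arcs $i,\dotsc,i+r$ with
consecutive openers and consecutive closers, which all nest or all cross.
Contract each bundle to one arc. This affects no left or right adjacency except
those inside the bundles, where a nested bundle has $r$ left nestings and a
crossing bundle has none. Conversely, the arcs of any matching can be replaced
independently by bundles. So the variable of each arc is multiplied on the
right by
\[
1+\sum_{r\ge1}q^r(\bzz-\bx)^r+\sum_{r\ge1}(\bz-\by)^r=W.\qedhere
\]
\end{proof}

We can now state our second main result.

\begin{theo}\label{th:gf}
With $E_k=\bu^{-1}\bigl((1+p\bu W)^k-1\bigr)$, we have
\begin{align*}
&1+\sum_{n=1}^\infty\sum_{M\in\calM_n}q^{\lne(M)}
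[\bx^{\Rne^0(M)}\by^{\Rcr^0(M)}\bzz^{\LRne(M)}\bz^{\LRcr(M)};\bt]_n\\
&\quad=1+\sum_{n=1}^\infty\sum_{\sigma\in\calQ_n}q^{\#\Split(\sigma)}
[\bx^{P(\sigma)\setminus\Ptight(\sigma)}\by^{Q(\sigma)}
\bzz^{\Ptight(\sigma)}\bz^{\Ascshort(\sigma)};\bt]_n\\
&\quad=p\sum_{m=0}^\infty\prod_{k=1}^m
\bigl(q+p\,\bt\,E_k\,(1-\bv E_k)^{-1}\bigr)
\end{align*}
and
\begin{align*}
&\sum_{n=1}^\infty\sum_{M\in\calM_n}q^{\lne(M)}s^{\min(M)}
[\bx^{\Rne(M)}\by^{\Rcr(M)};\bt]_n\\
&\quad=\sum_{n=1}^\infty\sum_{\sigma\in\calQ_n}
q^{\#\Split(\sigma)}s^{\rmin(\sigma)}
[\bx^{P(\sigma)}\by^{Q(\sigma)\cup\Ascshort(\sigma)};\bt]_n\\
&\quad=\sum_{n=1}^\infty\sum_{\sigma\in\calQ_n}
q^{\#\Split(\sigma)}s^{\rmin(\sigma)}
[\bx^{\Psilly(\sigma)+1}\by^{\Qsilly(\sigma)+1};\bt]_n\\
&\quad=p\sum_{1\le j\le m}q^{j-1}G_{j,j}\prod_{k=j+1}^m(q+G_{j,k}).
\end{align*}
\end{theo}

\begin{proof}
Expand the product in the last line. For $j=k_1<k_2<\dotsb<k_r$, the term
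$G_{j,k_1}\dotsm G_{j,k_r}$ gets the coefficient
\begin{equation}\label{eq:geometric}
p\sum_{m\ge k_r}q^{m-r}=q^{k_r-r},
\end{equation}
so the second chain of equalities is Lemma~\ref{lm:F}.

For $s=1$ the series $G_{j,k}=G_k$ does not depend on $j$.
Then~\eqref{eq:geometric}, together with $p\sum_{m\ge0}q^m=1$ for the empty
term, shows that
\[
1+F(\bx,\by,\bt,q,1)=p\sum_{m=0}^\infty\prod_{k=1}^m(q+G_k).
\]
The substitution in Lemma~\ref{lm:double} replaces $\bt$, $\bu$ and $\bv$ by
$\bt W$, $\bu W$ and $\bv W$. Since
\[
W\sum_{d\ge1}\binom kd p^d(\bu W)^{d-1}=E_k,
\]
it turns $G_k$ into $p\,\bt E_k(1-\bv E_k)^{-1}$. This gives the formula for
matchings in the first chain, and Theorem~\ref{th:bij} transfers it to Stirling
permutations.
\end{proof}

At $q=0$ only $\calN_n$ and $\calS_n$ contribute, we have $p=1$ and
$W=(1-(\bz-\by))^{-1}$, and only $j=1$ survives in the last sum. What is left
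is precisely \cite[Theorem~7.6]{ES}.

\section{Abelianization}\label{sc:abel}
\noindent
Substituting $\bx=\bzz=xt$, $\by=\bz=yt$ and $\bt=t$, with commuting $x$, $y$
and $t$, in the first part of Theorem~\ref{th:gf} gives the following formula.

\begin{coro}\label{co:abel}
With $Z=1+(1-q)(x-y)t$,
\begin{multline*}
1+\sum_{n=1}^\infty t^n\sum_{M\in\calM_n}q^{\lne(M)}x^{\rne(M)}y^{\rcr(M)}\\
=(1-q)\sum_{m=0}^\infty\prod_{k=1}^m
\left(q+\frac{(1-q)(Z^k-1)}{(x-1)-(y-1)Z^k}\right),
\end{multline*}
where the common factor $x-y$ is to be cancelled in the fraction.
\end{coro}

A matching has as many runs of openers as of closers, so
$\lne+\lcr=\rne+\rcr$. The corollary therefore determines the joint
distribution of all four numbers.

Setting $y=1$ yields~\eqref{eq:sample}, and then $q=x=0$ yields Zagier's series
$\sum_m\prod_{k=1}^m(1-(1-t)^k)$. If instead $x=y=1$, the $k$th factor becomes
$q+k(1-q)^2t$, and so
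\[
\sum_{M\in\calM_n}q^{\lne(M)}
=(1-q)^{2n+1}\sum_{m\ge n}q^{m-n}\sum_{1\le k_1<\dotsb<k_n\le m}k_1\dotsm k_n.
\]
The inner sums are Stirling numbers of the first kind, and the right-hand side
is a formula of Gessel and Stanley~\cite{GS} for the second-order Eulerian
numbers. Thus the results of Zagier~\cite{Zag} and Levande~\cite{Lev} quoted in
the introduction are two specializations of one series.

\section{Right minima and open problems}\label{sc:open}
\noindent
Theorem~\ref{th:bij} records the positions of left adjacencies, and
Theorem~\ref{th:gf} matches $\min$ with $\rmin$. It is natural to ask for both
at once, but this is impossible even without left nestings.

\begin{example}
Let $n=4$, $A=\emptyset$, $B=\{1,2\}$ and $R=\{3,4\}$. The heights are
$1,2,2,1$, and requiring $\delta_3<0$ forces $c=(1,2,1,1)$. This history gives
the matching $1\,3\,1'\,2\,4\,2'\,3'\,4'$, with $\min=2$, and the permutations
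$1324$ and $3124$, both with $\rmin=3$. Hence $\min$ and $\rmin$ cannot be
added to either part of Corollary~\ref{co:conj}.
\end{example}

However, they can be added, even as sets, if $P$ and $Q$ trade places.

\begin{prop}
There is a bijection from $\calN_n$ to $\calS_n$ that takes
$(\Min,\Lcr,\LRcr,\Rne,\Rcr^0)$ to $(\Rmin,\Ascbottom,\Ascshort,Q,P)$.
\end{prop}

\begin{proof}
For a history $H=(\emptyset,B,R,c)$, let $H^*$ be obtained by replacing each
$c_i$ with $h_i+1-c_i$, and send $\mu(H)$ to $\theta(H^*)$. By
Lemma~\ref{lm:delta}, an index $i\in R$ lies in $\Rne$, $\LRcr$ or $\Rcr^0$
according as $\delta_i<0$, $0\le\delta_i<b_{i-1}$ or $\delta_i\ge b_{i-1}$, and
likewise for $P$, $\Ascshort$ and $Q$. Passing to $H^*$ turns $\delta_i$ into
$b_{i-1}-1-\delta_i$, which preserves the middle range and exchanges the other
two.

Let $j$ be the least index with $c_j=1$ and $b_j=0$; it exists since $j=n$
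qualifies. In steps $1,\dotsc,j$ of $\mu(H)$, exactly one of the available
holes is to the left of $1'$, and in later steps none is. So
$\Min(\mu(H))=\{i\le j\colon c_i=1\}$. In $\theta(H^*)$, the entry $i$ is a
right-to-left minimum if and only if the hole it fills is the last symbol of
the word. The last symbol is an available hole in steps $1,\dotsc,j$ and never
afterwards, so $\Rmin(\theta(H^*))$ is the same set.
\end{proof}

Some questions remain. Our proof of the second part of Theorem~\ref{th:gf} for
$s\ne1$ goes through a sieve, and we have no direct bijection for it. We have
indexed left nestings by their inner arcs, and do not know whether indexing by
outer arcs has a natural counterpart in Stirling permutations. Lastly, the
corresponding problem for set partitions, also raised in~\cite{ES} and studied
in special cases in~\cite{CFZ}, is not addressed here.

\end{document}
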